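\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\re}{\mathrm{reg}}
\newcommand{\al}{\mathrm{al}}
\newcommand{\lp}{\ell^\prime}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\mov}{\mathrm{Mov}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ol}{\overline}

\begin{document}
\title[A local criterion for inversion arrangements]{A local criterion for inversion arrangements and Bruhat intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An element $w$ of a finite reflection group is a \emph{Hultman element} if the regions of its inversion arrangement are equinumerous with the Bruhat interval $[e,w]$. Hultman showed that this happens precisely when, for every $u\le w$, the directed and undirected distances from $u$ to $w$ in the Bruhat graph agree. We prove the following.
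\begin{itemize}
\item[(1)] It suffices to test those $u$ whose undirected distance from $w$ is at most five. Equivalently, it suffices to test the patterns of $w$ of rank at most six. Both numbers are optimal.
\item[(2)] In types $A$, $D$ and $E$, the Hultman elements are those that avoid eleven explicit patterns.
\item[(3)] In the same types, they index the Schubert varieties defined by incidence conditions, and they can be recognised from the images of the simple roots.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}
Let $W$ be a finite reflection group and $w\in W$. The reflecting hyperplanes that separate the fundamental chamber from its image under $w$ form the \emph{inversion arrangement} $\A_w$. Write $\re(w)$ for its set of regions and $[e,w]$ for the interval below $w$ in the Bruhat order. Confirming and extending a conjecture of Postnikov \cite{postnikov}, Hultman, Linusson, Shareshian and Sj\"ostrand \cite{HLSS} proved:
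\begin{itemize}
\item[(A)] The inequality $\#\re(w)\le\#[e,w]$ always holds.
\item[(B)] In a symmetric group, it is an equality if and only if $w$ avoids $4231$, $35142$, $42513$ and $351624$.
\end{itemize}
Following Woo \cite{woo}, we call $w$ a \emph{Hultman element} if equality holds in (A). The name refers to the main theorem of \cite{hultman}, which is valid for every $W$. In it, $\al(u,w)$ is the directed and $\lp(uw^{-1})$ the undirected distance from $u$ to $w$ in the Bruhat graph.
\begin{itemize}
\item[(C)] An element $w$ is Hultman if and only if $\al(u,w)=\lp(uw^{-1})$ for all $u\le w$.
\end{itemize}

Criterion (B) is local, since a failure is always visible on six letters, whereas (C) involves the whole interval. Woo \cite{woo} found the counterpart of (B) in type $B$, using patterns in the sense of Billey and Postnikov \cite{BP}. He raised the problem of extending his characterisation to all finite reflection groups. To our knowledge it has remained open in types $D$ and $E$, and no bound on the rank of the necessary patterns has been established.

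Our main result, Theorem \ref{th:main}, is a local form of (C).
\begin{itemize}
\item[(D)] In any finite reflection group, $w$ is Hultman if and only if $\al(u,w)=\lp(uw^{-1})$ for all $u\le w$ with $\lp(uw^{-1})\le5$, and also if and only if all patterns of $w$ of rank at most $6$ are Hultman.
\end{itemize}
An element of type $D_6$ shows that neither constant can be lowered. We deduce (D) from Woo's theorem and the following classification, which is part of Theorem \ref{th:ADE}.
\begin{itemize}
\item[(E)] In a simply laced group, $w$ is Hultman if and only if it avoids eleven explicit patterns, all of type $A$ or $D$.
\end{itemize}
The proof of (E) treats types $A$, $D$ and $E$ simultaneously and uses no computer calculations. It also extends two other descriptions of the permutations in (B) to these types. One is Sj\"ostrand's right hull property \cite{sjostrand}. The other is the condition of Gasharov and Reiner \cite{GR} that the Schubert variety be defined by inclusions; its relevance to other types was suggested in \cite[Section 4]{hultman}. The groups $F_4$, $H_3$ and $H_4$ have rank at most four, so (D) says nothing new about them, and we do not list their Hultman elements.

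Section \ref{se:prel} contains notation and the results that we quote. In Section \ref{se:hulls}, we show that any failure of the generalised hull property is caused by a small configuration of roots, called a star. Forbidden patterns are extracted from stars in Section \ref{se:ADE}. The main result and its optimality are established in Section \ref{se:main}.

\section{Reflection groups and patterns}\label{se:prel}
Standard facts about Coxeter groups, such as the subword, strong exchange and lifting properties, can be found in \cite{BB,humphreys}.

Let $W$ be a finite Coxeter group with simple reflections $S$ and length function $\ell$. It acts on a Euclidean space spanned by a root system $\Phi$, normalised so that $\ip{\alpha}{\alpha}=2$ for all roots. The positive roots form $\Phi^+$, the simple roots are $\alpha_s$ for $s\in S$, and $\{\omega_s\}$ is the basis dual to $\{\alpha_s\}$. For $\alpha\in\Phi^+$, put $\supp\alpha=\{s\mid\ip{\omega_s}{\alpha}>0\}$. The reflection in $\alpha$ is $r_\alpha$. If $B$ is a set of pairwise orthogonal roots, $r_B$ is the product of their reflections and $\Sigma B$ is their sum.

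The \emph{inversions} of $w$ are the roots in $\inv(w)=\Phi^+\setminus w\Phi^+$, and $\A_w$ consists of the hyperplanes orthogonal to them. The \emph{Bruhat graph} has an edge $x\to r_\alpha x$ whenever $\alpha\in\Phi^+\setminus\inv(x)$. Thus $u\le w$ if and only if there is a directed path from $u$ to $w$, and $\al(u,w)$ is the least length of such a path. The \emph{absolute length} $\lp(x)$ is the least number of reflections with product $x$. Let $\mov(x)$ be the orthogonal complement of the fixed space of $x$.

\begin{theorem}[Carter \cite{carter}]\label{th:carter}
We have $\lp(x)=\dim\mov(x)$. A product of $k$ reflections has absolute length $k$ if and only if the corresponding roots are linearly independent.
\end{theorem}

In particular, the roots of any shortest reflection factorisation of $x$ span $\mov(x)$.

\begin{theorem}[Hultman \cite{hultman}]\label{th:hultman}
We have $\#\re(w)=\#[e,w]$ if and only if $\al(u,w)=\lp(uw^{-1})$ for all $u\le w$.
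\end{theorem}

The \emph{parabolic subgroup} $P$ determined by a subspace $U$ is generated by the reflections in the roots of $\Psi=\Phi\cap U$. It is a Coxeter group with positive roots $\Psi^+=\Psi\cap\Phi^+$. For $x\in W$, there is a unique $x_P\in P$ with $x_P\Psi^+=\Psi\cap x\Phi^+$, the \emph{pattern} of $x$ in $P$ \cite{BBr,BP}. Its \emph{rank} is the rank of $P$. We say that $x$ \emph{contains} an element $v$ of another Coxeter group if, for some $P$, an isomorphism of Coxeter systems takes $v$ to $x_P$. Otherwise, $x$ \emph{avoids} $v$.

\begin{theorem}[Woo \cite{woo}]\label{th:woo}
There is a list of $31$ non-Hultman elements of groups of types $A_3$, $A_4$, $A_5$, $B_3$, $B_4$ and $B_5$ such that, for every $n$, an element of the group of type $B_n$ is Hultman if and only if it avoids them all.
\end{theorem}

Woo's proof relies in part on a computer calculation. We use his theorem only for the type $B$ case of Theorem \ref{th:main}.

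The definition gives $(px)_P=px_P$ for $p\in P$, and $(x_P)_Q=x_Q$ for parabolic $Q\subseteq P$. Thus $x\mapsto x_P$ maps every coset $Pw$ bijectively onto $P$. Write $u\le_Pw$ if $u\in Pw$ and $u_P\le w_P$ in the Bruhat order of $P$. Since $\inv(x_P)=\inv(x)\cap\Psi$, this means that some directed path from $u$ to $w$ uses only reflections from $P$. In particular, it implies $u\le w$.

The next lemma restates Theorem \ref{th:hultman} in these terms. The induction in its proof is the one used for symmetric groups in \cite[Section 4]{hultman}. That patterns of Hultman elements are Hultman is due to Woo \cite{woo}.

\begin{lemma}\label{le:tight}
Let $w\in W$.
\begin{itemize}
\item[(a)] The element $w$ is Hultman if and only if $u\le_Pw$ for every parabolic subgroup $P$ and every $u\in[e,w]\cap Pw$.
\item[(b)] If $w$ has a non-Hultman pattern of rank $n$, then some $u\le w$ satisfies $\lp(uw^{-1})<n$ and $\al(u,w)>\lp(uw^{-1})$.
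\end{itemize}
\begin{proof}
Suppose $u\in Pw$ and $\al(u,w)=\lp(uw^{-1})$. The roots along a shortest directed path from $u$ to $w$ lie in $\mov(uw^{-1})$, which is contained in the span of the roots of $P$. Hence $u\le_Pw$. This proves necessity in (a).

For sufficiency, take $u<w$ and let $P$ be determined by $\mov(uw^{-1})$. Then $u\in Pw$, so $u\le_Pw$, and there is a reflection $r\in P$ with $u\to ru\le w$. The absolute length of $ruw^{-1}\in P$ is at most $\dim\mov(uw^{-1})=\lp(uw^{-1})$, and it is strictly smaller by parity. Induction on $\lp(uw^{-1})$ gives $\al(u,w)=\lp(uw^{-1})$.

If $w_P$ is not Hultman, (a) provides a parabolic subgroup $Q\subsetneq P$ and $u\in Qw$ with $u\le_Pw$ but $u\not\le_Qw$. By the first paragraph, $u$ is as required in (b).
\end{proof}
\end{lemma}

\section{Hulls and stars}\label{se:hulls}
Throughout this section and the next, $W$ is simply laced. Thus, if $\alpha\ne\pm\beta$ are roots, then $\ip{\alpha}{\beta}\in\{-1,0,1\}$, and $\alpha+\beta$ is a root exactly when $\ip{\alpha}{\beta}=-1$.

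For $x\in W$ and $s,t\in S$, define
\[
M(x)_{s,t}=\ip{\omega_s}{\omega_t-x\omega_t},\qquad E(x)=\{(s,t)\mid M(x)_{s,t}>0\}.
\]
Note that $M(x^{-1})$ is the transpose of $M(x)$. Along an edge $x\to r_\alpha x$, we have
\begin{equation}\label{eq:edge}
M(r_\alpha x)_{s,t}=M(x)_{s,t}+\ip{\omega_s}{\alpha}\ip{\omega_t}{x^{-1}\alpha}.
\end{equation}
Hence the entries of $M$ are nonnegative and weakly increasing in the Bruhat order, and $E(r_\alpha x)=E(x)\cup(\supp\alpha\times\supp x^{-1}\alpha)$.

The Coxeter graph is a forest. A \emph{path element} from $s$ to $t$ is a product $s_1\cdots s_k$, $k\ge1$, where $s=s_1,\ldots,s_k=t$ is a path in this graph. The path elements are precisely the nonidentity elements that have a unique reduced expression. Let $W_{(s)}$ be the subgroup generated by $S\setminus\{s\}$; it fixes $\omega_s$.

\begin{lemma}\label{le:E}
The following are equivalent:
\begin{itemize}
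\item[(a)] $(s,t)\in E(x)$.
\item[(b)] $x\notin W_{(s)}W_{(t)}$.
\item[(c)] Some root $\delta$ satisfies $\ip{\omega_s}{\delta}>0>\ip{x\omega_t}{\delta}$.
\item[(d)] Some path element from $s$ to $t$ lies in $[e,x]$.
\end{itemize}
\begin{proof}
Clearly (a) implies (b). A root as in (c) gives an edge $r_\delta x\to x$, and then \eqref{eq:edge} yields (a). An element of $W_{(s)}W_{(t)}$ has an expression in which no $s$ appears weakly to the left of a $t$, so (d) implies (b).

Assume (b), and let $y\ne e$ be the shortest element of $W_{(s)}xW_{(t)}$. Then $y\le x$, and all reduced expressions for $y$ begin with $s$ and end with $t$. The root $y^{-1}\alpha_s$ is negative. It involves $\alpha_t$, since otherwise $sy\in yW_{(t)}$ would be a shorter element of the double coset. Writing $x\in y'yW_{(t)}$ with $y'\in W_{(s)}$, we obtain (c) with $\delta=y'\alpha_s$.

Finally, in a reduced expression for $y$, each letter except the first has a neighbour in the Coxeter graph somewhere to its left. Otherwise it could be moved to the front, so it would equal $s$ and cancel the first letter. Working backwards from the last letter, we find a subword which is a walk from $s$ to $t$. This proves (d).
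\end{proof}
\end{lemma}

\begin{definition}
An \emph{incidence ideal} is a set $\{x\in W\mid E(x)\subseteq E\}$, where $E\subseteq S\times S$. Equivalently, it is an intersection of sets of the form $W_{(s)}W_{(t)}$. The \emph{hull} of $w$ is the smallest incidence ideal containing it, namely $H(w)=\{x\mid E(x)\subseteq E(w)\}$.
\end{definition}

Incidence ideals are Bruhat order ideals, so $[e,w]\subseteq H(w)$. In a symmetric group, $H(w)$ consists of the permutations whose diagrams fit in the right hull \cite{sjostrand} of $w$.

\begin{lemma}\label{le:restrict}
If $F$ is an incidence ideal, $w\in F$ and $P$ is parabolic, then $\{u_P\mid u\in F\cap Pw\}$ is an incidence ideal of $P$.
\begin{proof}
Let $F$ be defined by $E$, and let $m\in Pw$ be the element with $m_P=e$. Since $m\le w$, we have $E(m)\subseteq E$. Let $\beta_1,\ldots,\beta_n$ be the simple roots of $P$, and let $M^P$ denote the analogue of $M$ for $P$. Projecting $\omega_s$ and $m\omega_t$ orthogonally onto the span of the $\beta_i$, we obtain, for $p\in P$,
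\[
M(pm)_{s,t}=M(m)_{s,t}+\sum_{i,j}\ip{\omega_s}{\beta_i}\,M^P(p)_{i,j}\,\ip{\omega_t}{m^{-1}\beta_j}.
\]
All terms are nonnegative. Thus $pm\in F$ if and only if $M^P(p)$ is supported on the pairs $(i,j)$ with $\supp\beta_i\times\supp m^{-1}\beta_j\subseteq E$.
\end{proof}
\end{lemma}

\begin{definition}
Let $\alpha$ be a root and $B$ a possibly empty set of pairwise orthogonal roots with $\ip{\alpha}{\beta}=-1$ for all $\beta\in B$. Put $m=r_Bw$. We call $(\alpha,B)$ a \emph{star} of $w$ with \emph{base} $m$ if $\{\alpha\}\cup B\subseteq\Phi^+\cap m\Phi^+$. The star is \emph{covered} if $r_\alpha m\in H(w)$.
\end{definition}

Since $r_B\alpha=\alpha+\Sigma B$, the condition for a star says that $\alpha\in\Phi^+$, $B\subseteq\inv(w)$ and $\alpha+\Sigma B\in w\Phi^+$. The positive roots $\alpha$ and $r_B\alpha$ have inner product $2-\#B$, so $\#B\le3$. Applying the reflections in $B$ one at a time gives a directed path from $m$ to $w$, and \eqref{eq:edge} yields
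\begin{equation}\label{eq:star}
M(w)_{s,t}=M(m)_{s,t}+\sum_{\beta\in B}\ip{\omega_s}{\beta}\ip{\omega_t}{m^{-1}\beta}.
\end{equation}
The star is covered if and only if $\supp\alpha\times\supp m^{-1}\alpha\subseteq E(w)$.

The following lemma is the key step. Its point is that a counterexample which cannot be pushed into a smaller parabolic subgroup is severely restricted by parity.

\begin{lemma}\label{le:key}
Let $F$ be an incidence ideal and $w\in F$. If $F\ne[e,w]$, then $w$ has a star $(\alpha,B)$ with $r_\alpha r_Bw\in F$.
\begin{proof}
We use induction on $\#S$. Let $D=F\setminus[e,w]$. Suppose some $x\in D$ has $\lp(xw^{-1})<\#S$. Then $x\in Pw$ for a parabolic subgroup $P$ of smaller rank, and $x_P\not\le w_P$. Apply the induction hypothesis to $w_P$ and the ideal in Lemma \ref{le:restrict}. Since a star of $w_P$ is a star of $w$, we are done.

We may therefore assume that $\lp(xw^{-1})=\#S$ for all $x\in D$. Then all lengths in $D$ have the same parity, so no element of $D$ covers another. Hence every $x\in D$ is maximal in $F$, and everything strictly below $x$ lies in $[e,w]$.

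We claim that $H(w)=[e,w]$. This is clear if $w=e$. Otherwise, choose $q\in S$ with $qw<w$. By the lifting property, $[e,w]$ is stable under left multiplication by $q$. So is $H(w)$. Indeed, let $y\in H(w)$, and let $\pi\le qy$ be a path element. Either $\pi\le y$, or $\pi=q\pi'$ where $\pi'\le y$ is a path element or $e$. In both cases $\pi\le w$, so $qy\in H(w)$ by Lemma \ref{le:E}. Thus $H(w)\setminus[e,w]$ is a subset of $D$ which is stable under $q$, and by parity it is empty.

Fix $x\in D$. Since $x\notin H(w)$, some path element below $x$ is not below $w$. By the minimality of $x$, it is $x$ itself, say $x=s_1\cdots s_k$.

Suppose $k\ge2$. All the $s_i$ occur in a reduced expression for $w$, but their first occurrences are not in the order $s_1,\ldots,s_k$, because $x\not\le w$. Hence $s_{i+1}s_i\le w$ for some $i$. Consider
\[
y=s_{i+1}x=s_1\cdots s_{i-1}\,s_{i+1}s_is_{i+1}\,s_{i+2}\cdots s_k>x.
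\]
Apart from $s_{i+1}s_i$, every path element below $y$ is below $x$. Therefore $y\in F$, contradicting the maximality of $x$.

It follows that $x=s\in S$ and $s\not\le w$. If a simple reflection $q\le w$ commuted with $s$, then $qs$ would be an element of $F$ above $x$. Thus all letters of $w$ are neighbours of $s$ in the Coxeter graph. They commute pairwise, so $w=r_B$, where $B$ is the corresponding set of simple roots. Now $(\alpha_s,B)$ is the desired star.
\end{proof}
\end{lemma}

Stars can be detected using simple roots alone. We first record an elementary fact.

\begin{lemma}\label{le:sum}
Let $\Pi$ be a positive system, and let $A\subseteq\Pi$ contain every root which is a sum of two elements of $A$. Suppose $\alpha\in\Pi$, $\delta\in\Phi$, and $\delta-\alpha$ is a sum of elements of $A$. Then $\delta-\alpha$ is a sum of $d=2-\ip{\alpha}{\delta}$ pairwise orthogonal elements of $A$, each having inner product $-1$ with $\alpha$.
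\begin{proof}
Take an expression with the least number $k$ of summands. No two summands have negative inner product, since they could then be merged. Hence $2d=\ip{\delta-\alpha}{\delta-\alpha}\ge2k$. Each summand has inner product at least $-1$ with $\alpha$, so $-d=\ip{\delta-\alpha}{\alpha}\ge-k$. Both estimates must be equalities.
\end{proof}
\end{lemma}

\begin{definition}
A pair $(s,t)\in S\times S$ is \emph{essential} for $w$ if $w\alpha_t-\alpha_s$ is a (possibly empty) sum of inversions of $w$.
\end{definition}

Up to conventions, this is Fulton's essential set \cite{fulton} when $W$ is a symmetric group. By Lemma \ref{le:sum} with $A=\inv(w)$, the pair $(s,t)$ is essential if and only if $w$ has a star $(\alpha_s,B)$ whose base $m$ satisfies $m^{-1}\alpha_s=\alpha_t$. Such a star is covered if and only if $(s,t)\in E(w)$.

\begin{proposition}\label{pr:hull}
The following are equivalent, and they imply that $w$ is Hultman:
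\begin{itemize}
\item[(a)] No essential pair of $w$ lies in $E(w)$.
\item[(b)] No star of $w$ is covered.
\item[(c)] $H(w)=[e,w]$.
\end{itemize}
\begin{proof}
Assume (b). Let $P$ be parabolic and $u\in H(w)\cap Pw$. If $u\not\le_Pw$, then Lemmas \ref{le:restrict} and \ref{le:key}, the latter applied in $P$, produce a covered star. Hence $u\le_Pw$. Lemma \ref{le:tight} shows that $w$ is Hultman, and the case $P=W$ gives (c).

Next, suppose (b) fails. Choose a covered star $(\alpha,B)$, with base $m$, that minimises the sum of the heights of $\alpha$ and $\gamma=m^{-1}\alpha$. We show that both roots are simple, so that (a) fails. Since $(\gamma,m^{-1}B)$ is a covered star of $w^{-1}$ with base $m^{-1}$, it suffices to treat $\alpha$.

If $\alpha$ is not simple, write $\alpha=\alpha_1+\alpha_2$ with $\alpha_1,\alpha_2\in\Phi^+$. Every $\beta\in B$ has inner product $-1$ with one of $\alpha_1,\alpha_2$ and $0$ with the other. Partition $B=B_1\cup B_2$ accordingly, and consider the positive roots $\delta_i=\alpha_i+\Sigma B_i$. We have $w^{-1}\delta_1+w^{-1}\delta_2=\gamma$, so we may assume that $w^{-1}\delta_1$ is positive. If $w^{-1}\delta_2$ is positive too, then $(\alpha_1,B_1)$ is a star in which $w^{-1}\delta_1$ plays the role of $\gamma$. If not, then $\delta_2\in\inv(w)$, and $(\alpha_1,B_1\cup\{\delta_2\})$ is a star with the same $\gamma$. In both cases the supports do not grow, so the new star is covered. This contradicts minimality.

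Finally, suppose $(s,t)\in E(w)$ is essential, with star $(\alpha_s,B)$ and base $m$. Let $R$ be the set of $\beta\in B$ with $s\in\supp\beta$ and $t\in\supp m^{-1}\beta$, and put $y=r_Rm\le w$. By \eqref{eq:star}, $M(y)_{s,t}=M(w)_{s,t}$. The root $y^{-1}\alpha_s=\alpha_t+\sum_{\beta\in R}m^{-1}\beta$ is positive, and $\{s\}\times\supp y^{-1}\alpha_s\subseteq E(w)$. Thus \eqref{eq:edge} gives $sy\in H(w)$ and $M(sy)_{s,t}>M(w)_{s,t}$. Hence $sy\not\le w$, and (c) fails.
\end{proof}
\end{proposition}

\section{The simply laced case}\label{se:ADE}
We now define the forbidden patterns. In the words below, $L$ stands for the product of a set of commuting generators.

\begin{definition}\label{de:patterns}
\leavevmode
\begin{itemize}
\item[(I)] Take the Coxeter graph $a-o-b$, and add a set $L$ of new vertices, each joined to exactly one of $a$ and $b$, so that the result has type $A_3$, $A_4$, $A_5$, $D_5$ or $D_6$. The element $ab\,oL\,ab$ is a \emph{pattern of the first kind}.
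\item[(II)] Take the graph $D_4$ with centre $o$ and leaves $a,b,c$. Let $L$ be empty, or let it consist of one new vertex joined to $c$. For $z\in\{e,a,b,ab\}$, the element $cL\,oabo\,c\,z$ is a \emph{pattern of the second kind}.
\end{itemize}
\end{definition}

Up to graph automorphisms, there are five patterns of the first kind and six of the second. Those of type $A$ are $4231$, $35142$ (equivalently, $42513$) and $351624$.

For the second kind, we use orthonormal vectors $\ep_0,\ldots,\ep_4$ with
\begin{equation}\label{eq:coord}
\alpha_c=\ep_1-\ep_2,\quad\alpha_o=\ep_2-\ep_3,\quad\alpha_a=\ep_3-\ep_4,\quad\alpha_b=\ep_3+\ep_4.
\end{equation}
The vertex in $L$, if present, has root $\ep_0-\ep_1$. The element $\kappa=c\,oabo\,c$ changes the signs of $\ep_1$ and $\ep_4$. It therefore interchanges $\alpha_a$ and $\alpha_b$, and it has the six inversions $\ep_1\pm\ep_j$, $2\le j\le4$. The patterns of the second kind are $\kappa z$ and $r_{\ep_0-\ep_2}\kappa z$.

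\begin{lemma}\label{le:bad}
No pattern of the first or second kind is Hultman.
\begin{proof}
Let $v=ab\,oL\,ab$. A letter which occurs exactly once in a word occurs in every expression for its product. Thus $o\le v$, and a subword with product $o$ has the form $goh$, where $g$ and $h$ are subwords of $ab$. Applying $goh=o$ to $\omega_o$ gives $g\alpha_o=\alpha_o$, so $g=h=e$. The strong exchange property now yields $\al(o,v)\ge\#L+4$. On the other hand, $v$ is conjugate to $oL$, so $\lp(ov^{-1})\le\#L+2$.

Now let $v$ be of the second kind. Let $Q$ be determined by the hyperplane in which the coordinates at $\ep_0$, $\ep_2$ and $\ep_3$ sum to zero. Its simple roots are $\ep_1\pm\ep_4$, $\alpha_o$ and, in type $D_5$, $\ep_0-\ep_2$. We have $z_Q=e$. Hence $oz\in Qv$ and $(oz)_Q=o$, whereas $v_Q$ is the product of the other simple reflections of $Q$. Thus $oz\not\le_Qv$. However, $c\,oabo\,c\,z$ is a reduced expression, so $oz\le\kappa z\le_Qv$. Apply Lemma \ref{le:tight}(a).
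\end{proof}
\end{lemma}

In order to locate these patterns, we need two observations. First, a set of roots that forms a Dynkin diagram of type $A_3$, $A_4$, $A_5$, $D_4$, $D_5$ or $D_6$ is a simple system for the set of all roots in its span. Indeed, it generates a lattice of discriminant $4$, $5$ or $6$. A strictly larger root lattice with the same span would be unimodular, which is impossible in rank less than $8$.

Second, for a root $\alpha$, let $Y_\alpha=\{\xi\in\Phi\mid\ip{\xi}{\alpha}=-1\}$. This set has an involution $\xi\mapsto\ol\xi=-\alpha-\xi$, and
\begin{equation}\label{eq:bar}
\ip{\xi}{\eta}+\ip{\xi}{\ol\eta}=1\qquad(\xi,\eta\in Y_\alpha).
\end{equation}
Thus $\ip{\xi}{\eta}\in\{0,1\}$ unless $\eta\in\{\xi,\ol\xi\}$. A positive system containing $\alpha$ cannot contain both $\xi$ and $\ol\xi$, so its elements in $Y_\alpha$ have pairwise nonnegative inner products.

\begin{lemma}\label{le:first}
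Let $(\alpha,B)$ be a star of $w$ with base $m$. Suppose there are orthogonal roots $\xi,\eta\in Y_\alpha\cap\Phi^+$ with $\ol\xi,\ol\eta\in m\Phi^+$. Then $w$ contains a pattern of the first kind.
\begin{proof}
Choose such data with $\#B$ minimal, and let $\beta\in B$. Since $\beta\in\Phi^+\cap m\Phi^+$, it differs from $\xi,\eta,\ol\xi,\ol\eta$, so its inner products with these roots are $0$ or $1$.

Both $(\alpha+\beta,B\setminus\{\beta\})$ and $(\alpha,B\setminus\{\beta\})$ are stars of $w$ with base $r_\beta m$. By minimality, the former does not satisfy the hypothesis with the roots $r_\beta\xi,r_\beta\eta$, and the latter does not satisfy it with $\xi,\eta$. Therefore one of $r_\beta\xi,r_\beta\eta$ is not in $\Phi^+$, and one of $r_\beta\ol\xi,r_\beta\ol\eta$ is not in $m\Phi^+$.

Suppose $r_\beta\xi\notin\Phi^+$. Then $\ip{\beta}{\xi}=1$ and $\lambda_\beta=\beta-\xi\in\Phi^+$. By \eqref{eq:bar}, $r_\beta$ fixes $\ol\xi$, so $r_\beta\ol\eta\notin m\Phi^+$. This gives $\ip{\beta}{\ol\eta}=1$, $\ip{\beta}{\eta}=0$ and $\beta-\ol\eta\in m\Phi^+$. If instead $r_\beta\eta\notin\Phi^+$, the same holds with $\xi$ and $\eta$ interchanged, and we put $\lambda_\beta=\beta-\eta$.

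The roots $\lambda_\beta$ are orthogonal to $\alpha$ and to each other. Each has inner product $-1$ with one of $\xi,\eta$ and $0$ with the other. So $\xi$, $\alpha$, $\eta$ and the $\lambda_\beta$ are positive roots with pairwise nonpositive inner products. They therefore form a Dynkin diagram of finite type, which must be one of those in Definition \ref{de:patterns}(I). Hence they are the simple roots of a parabolic subgroup $P$. Denote the corresponding generators by $a$, $o$, $b$ and $L$.

Let $\zeta=\xi+\alpha+\eta$. The reflection $r_\zeta$ fixes $\alpha$ and every element of $B$, and it sends $\xi$ to $\ol\eta$ and $\eta$ to $\ol\xi$. It thus maps all simple roots of $P$ into $m\Phi^+$, so $m_P=r_\zeta$. Since $ab$ sends $\alpha$ to $\zeta$ and $\lambda_\beta$ to $\beta$, we conclude that $w_P=r_Br_\zeta=ab\,oL\,ab$.
\end{proof}
\end{lemma}

\begin{lemma}\label{le:triple}
Let $(\alpha,B)$ be a star of $w$ with base $m$. Suppose that, for some $\beta\in B$, the vector $\beta-\alpha$ is a sum of three pairwise orthogonal roots $\xi,\eta,\theta\in Y_\alpha\cap\Phi^+\cap m\Phi^+$. Then $w$ contains a pattern of the first kind.
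\begin{proof}
Each of $\xi,\eta,\theta$ has inner product $1$ with $\beta$. Any other element of $B$ has nonnegative inner products with them, summing to $1$. As there are at most two such elements, we may assume that $\theta$ is orthogonal to $B\setminus\{\beta\}$. Since $r_\beta$ fixes $\alpha+\theta$, the pair $(\alpha+\theta,B\setminus\{\beta\})$ is a star with base $r_\beta m$. We have $\xi,\eta\in Y_{\alpha+\theta}$. The involution of that set sends them to $\eta-\beta=r_\beta\eta$ and $\xi-\beta=r_\beta\xi$, which lie in $r_\beta m\Phi^+$. Thus Lemma \ref{le:first} applies.
\end{proof}
\end{lemma}

\begin{proposition}\label{pr:find}
If $E(w)$ contains an essential pair of $w$, then $w$ contains a pattern of the first or second kind.
\begin{proof}
Assume that $w$ avoids the patterns of the first kind. Let $(s,t)\in E(w)$ be essential, with star $(\alpha,B)$ and base $m$, so that $\alpha=\alpha_s=m\alpha_t$. Put
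\[
\Pi=\Phi^+,\quad\Pi'=m\Phi^+,\quad\omega=\omega_s,\quad\omega'=m\omega_t,\quad Y=Y_\alpha.
\]
The root $\alpha$ is simple in both $\Pi$ and $\Pi'$. Hence, for $\xi\in Y$, exactly one of $\xi$ and $\ol\xi=-r_\alpha\xi$ lies in $\Pi$, and $\xi\in\Pi$ if and only if $\ip{\omega}{\xi}\ge0$. The same holds for $\Pi'$ and $\omega'$. The involution thus interchanges
\[
X=(Y\cap\Pi)\setminus\Pi'\quad\text{and}\quad\ol X=(Y\cap\Pi')\setminus\Pi.
\]
Lemma \ref{le:first}, equation \eqref{eq:bar} and Lemma \ref{le:triple} give two facts, both symmetric in $\Pi$ and $\Pi'$.
\begin{itemize}
\item[(F1)] Two roots that both lie in $X$, or both in $\ol X$, have positive inner product. A root in $X$ and a root in $\ol X$ have nonpositive inner product.
\item[(F2)] For no $\beta\in B$ is $\beta-\alpha$ a sum of three pairwise orthogonal roots in $Y\cap\Pi\cap\Pi'$.
\end{itemize}

\smallskip
\emph{Step 1: there is a root $\delta$ with $\ip{\omega}{\delta}>0>\ip{\omega'}{\delta}$.}

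If $(s,t)\in E(m)$, this is Lemma \ref{le:E}. Otherwise, by \eqref{eq:star}, some $\beta\in B$ has $\ip{\omega}{\beta}>0$ and $\ip{\omega'}{\beta}>0$. Applying Lemma \ref{le:sum} in $\Pi$ and in $\Pi'$, we get
\[
\beta-\alpha=\xi_1+\xi_2+\xi_3=\eta_1+\eta_2+\eta_3,
\]
with pairwise orthogonal $\xi_i\in Y\cap\Pi$ and pairwise orthogonal $\eta_i\in Y\cap\Pi'$. By (F2), we may assume $\xi_1\in X$ and $\eta_1\in\ol X$. By (F1), $\xi_2,\xi_3,\eta_2,\eta_3$ then lie in $\Pi\cap\Pi'$.

All six roots have inner product $1$ with $\beta$, whereas $\ip{\beta}{\ol\xi_i}=0$. So $\eta_j\ne\ol\xi_i$, and the matrix of inner products $\ip{\xi_i}{\eta_j}$ is nonnegative. Its row and column sums are $2$. By (F1), $\ip{\xi_1}{\eta_1}=0$. The first row and column contain no entry $2$, since $\xi_1\notin\Pi'$ and $\eta_1\notin\Pi$. After possibly interchanging $\eta_2$ and $\eta_3$, the matrix is therefore
\[
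\begin{pmatrix}0&1&1\\1&1&0\\1&0&1\end{pmatrix}.
\]
For $\{i,j\}=\{2,3\}$, it follows that $\rho_i=\xi_1+\xi_i-\eta_i$ is a root in $Y$, and that $\beta-\alpha=\rho_i+\eta_i+\xi_j$ is a sum of pairwise orthogonal roots. By (F2), $\rho_i\notin\Pi\cap\Pi'$. Moreover, $\ip{\rho_i}{\xi_1}=\ip{\rho_i}{\eta_1}=1$, so $\rho_i\notin X\cup\ol X$ by (F1). Thus $\rho_i\notin\Pi$, that is, $\ip{\omega}{\rho_i}\le-1$. Since $\rho_2+\rho_3=\xi_1+\eta_1$ and $\ip{\omega}{\xi_1}\ge0$, we obtain $\ip{\omega}{\eta_1}\le-2$. Hence $\delta=\ol\eta_1$ has the required properties.

\smallskip
\emph{Step 2: there are pairwise orthogonal roots $\xi\in X$, $\xi'\in\ol X$ and $\mu,\nu\in Y\cap\Pi\cap\Pi'$ whose sum is $-2\alpha$.}

Take $\delta$ as in Step 1; clearly $\delta\ne\pm\alpha$. If $\ip{\delta}{\alpha}=0$, then $\delta-\alpha$ is a sum of two orthogonal roots in $Y\cap\Pi$ by Lemma \ref{le:sum}. By (F1), one of them, say $\eta$, lies in $\Pi'$. The root $\delta-\eta$ is again as in Step 1, and it has inner product $1$ with $\alpha$. So we may assume $\ip{\delta}{\alpha}=\pm1$. The claim is symmetric in $\Pi$ and $\Pi'$, and interchanging them replaces $\delta$ by $-\delta$. We may therefore assume $\ip{\delta}{\alpha}=-1$, so that $\delta\in X$.

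Now $\delta-\alpha=\xi+\mu+\nu$ with pairwise orthogonal summands in $Y\cap\Pi$. At least one of them lies in $X$ because $\delta\notin\Pi'$, and at most one does by (F1). Let it be $\xi$, and put $\xi'=\ol\delta$. This proves the claim.

For any such quadruple and any $\beta\in B$, the inner products of $\beta$ with $\xi,\xi',\mu,\nu$ are nonnegative and sum to $2$. The first two are at most $1$, since $\beta\in\Pi\cap\Pi'$.

\smallskip
\emph{Step 3: the quadruple can be chosen so that every $\beta\in B$ orthogonal to both $\xi$ and $\xi'$ equals $\mu$ or $\nu$.}

Suppose $\beta$ violates this. Then $\ip{\beta}{\mu}=\ip{\beta}{\nu}=1$, and $\theta=\mu+\nu-\beta$ is a root in $Y$ orthogonal to $\beta$, $\xi$ and $\xi'$. By (F1), $\theta\notin X\cup\ol X$, so either $\theta$ or $\ol\theta$ lies in $\Pi\cap\Pi'$. The second option is excluded by (F2), because $\beta-\alpha=\ol\theta+\mu+\nu$ with pairwise orthogonal summands. We may thus replace $\mu,\nu$ by $\beta,\theta$. Any other element of $B$ that is orthogonal to $\xi$ and $\xi'$ has inner product $2$ with $\theta$, and hence equals $\theta$.

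\smallskip
\emph{Step 4: $w$ contains a pattern of the second kind.}

Identify $\Delta=\{\xi,\alpha,\mu,\nu\}$ with $\{\alpha_c,\alpha_o,\alpha_a,\alpha_b\}$ in \eqref{eq:coord}. Then $\xi'=-\ep_1-\ep_2=\kappa\xi$. Let $K=\{e,a,b,ab\}$, a group normalised by $\kappa$, and let
\[
Z=K\alpha=\{\alpha,\ \alpha+\mu,\ \alpha+\nu,\ \alpha+\mu+\nu\}\subseteq\Pi\cap\Pi'.
\]
Partition $B$ as follows: $B_1$ consists of the roots orthogonal to $\xi'$, $B_2$ of the remaining roots orthogonal to $\xi$, and $B_3$ of those having inner product $1$ with both.

Let $\beta\in B_1\cup B_2$. By Step 3, either $\beta\in\{\mu,\nu\}$, in which case $r_\beta$ permutes $Z$, or $\ip{\beta}{\mu}+\ip{\beta}{\nu}=1$, in which case $\beta$ has nonpositive inner product with every root in $Z$. Therefore $r_{B_2}Z\subseteq\Pi$ and $r_{B_1}Z\subseteq\Pi'$. The positive systems $\Gamma=r_{B_2}\Pi$ and $\Gamma'=r_{B_1}\Pi'$ thus satisfy
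\[
\{\xi\}\cup Z\cup B_3\subseteq\Gamma,\qquad\{\xi'\}\cup Z\cup B_3\subseteq\Gamma'.
\]
The element $r_{B_2}$ carries the pair $(\Phi^+,w\Phi^+)$ to $(\Gamma,r_{B_3}\Gamma')$, and patterns can be read off from any $W$-translate of this pair. Precisely, let $\Delta'$ be any simple system of a parabolic subgroup $P$, and let $g,h\in P$. If the first member of the pair contains $g\Delta'$ and the second contains $h\Delta'$, then $w$ contains the element $g^{-1}h$ of the Coxeter group with simple roots $\Delta'$.

A positive system containing $\xi$ and $Z$ contains $g\Delta$ for some $g\in K$: choose $g$ so that it contains $g\mu$ and $g\nu$. Likewise, a positive system containing $\xi'$ and $Z$ contains $g'\kappa\Delta$ for some $g'\in K$. If $B_3$ is empty, $w$ therefore contains $g^{-1}g'\kappa\in\kappa K$, as desired.

An element of $B_3$ is orthogonal to $\mu$ and $\nu$. It thus has the form $\ep_0-\ep_2$, where $\ep_0$ is a unit vector orthogonal to $\ep_1,\ldots,\ep_4$. Two orthogonal roots of this form would sum to $-2\ep_2=-(2\alpha+\mu+\nu)$, which is impossible for positive roots. So it remains to treat $B_3=\{\beta\}$, where $\beta=\ep_0-\ep_2$.

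The reflection $r_\beta$ adds $\beta$ to each root in $Z$, so $r_\beta\Gamma$ and $r_\beta\Gamma'$ both contain $Z$. If $\xi'\in r_\beta\Gamma'$, the argument just given applies to $(\Gamma,r_\beta\Gamma')$. If $\xi\in r_\beta\Gamma$, it applies to the translate $(r_\beta\Gamma,\Gamma')$. Otherwise, $\beta-\xi=\ep_0-\ep_1\in\Gamma$ and $\beta-\xi'=\ep_0+\ep_1\in\Gamma'$. The set $\Delta'=\Delta\cup\{\ep_0-\ep_1\}$ has type $D_5$, and $g\Delta'\subseteq\Gamma$, $g'\kappa\Delta'\subseteq\Gamma'$ for some $g,g'\in K$. Hence $w$ contains $g^{-1}r_\beta g'\kappa\in r_\beta\kappa K$.
\end{proof}
\end{proposition}

We can now classify the simply laced Hultman elements.

\begin{theorem}\label{th:ADE}
Let $W$ be a simply laced finite reflection group. For $w\in W$, the following are equivalent:
\begin{itemize}
\item[(i)] $\#\re(w)=\#[e,w]$.
\item[(ii)] $w$ avoids all patterns of the first and second kinds.
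\item[(iii)] $w\in W_{(s)}W_{(t)}$ whenever $w\alpha_t-\alpha_s$ is a (possibly empty) sum of inversions of $w$.
\item[(iv)] $[e,w]$ is an intersection of sets of the form $W_{(s)}W_{(t)}$.
\item[(v)] Every minimal element of $W\setminus[e,w]$ has a unique reduced expression.
\end{itemize}
\begin{proof}
Lemmas \ref{le:bad} and \ref{le:tight}(b) show that (i) implies (ii). By Lemma \ref{le:E}, (iii) says that no essential pair lies in $E(w)$, while (iv) and (v) both say that $H(w)=[e,w]$. Thus Proposition \ref{pr:find} shows that (ii) implies (iii), and Proposition \ref{pr:hull} shows that (iii), (iv) and (v) are equivalent and imply (i).
\end{proof}
\end{theorem}

\begin{remark}
{\em Let $W$ be the Weyl group of a semisimple group $G$, and let $P_s$ be the standard maximal parabolic subgroup of $G$ corresponding to $W_{(s)}$. The Bruhat cells indexed by $W_{(s)}W_{(t)}$ make up $P_sP_t$. The image of this set in the flag variety consists of the flags whose vertex of type $t$ is incident, in the building, with the vertex of type $s$ of the base flag. So (iv) says that the Schubert variety of $w$ is cut out, as a set, by incidence conditions. In type $A$, these are the inclusions of Gasharov and Reiner \cite{GR}.}
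\end{remark}

\section{A local characterisation}\label{se:main}
We return to arbitrary finite reflection groups.

\begin{theorem}\label{th:main}
Let $W$ be a finite reflection group. For $w\in W$, the following are equivalent:
\begin{itemize}
\item[(i)] $\#\re(w)=\#[e,w]$.
\item[(ii)] $\al(u,w)=\lp(uw^{-1})$ for all $u\le w$ with $\lp(uw^{-1})\le5$.
\item[(iii)] Every pattern of $w$ of rank at most $6$ is Hultman.
\end{itemize}
\begin{proof}
Theorem \ref{th:hultman} shows that (i) implies (ii), and Lemma \ref{le:tight}(b) shows that (ii) implies (iii).

Assume (iii). Both sides of (i) are multiplicative over the irreducible factors of $W$, and the components of $w$ inherit (iii). We may therefore assume that $W$ is irreducible. If $W$ is simply laced, then $w$ avoids the patterns in Definition \ref{de:patterns}, since they are non-Hultman of rank at most $6$. Hence (i) holds by Theorem \ref{th:ADE}. In type $B$, use Theorem \ref{th:woo} in the same way. All other irreducible groups have rank at most $4$, so $w$ is itself one of the patterns in (iii).
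\end{proof}
\end{theorem}

\begin{proposition}\label{pr:sharp}
Let $v=ab\,oL\,ab$ be the pattern of the first kind of type $D_6$. Then $u=o$ is the only element of $[e,v]$ with $\al(u,v)>\lp(uv^{-1})$, and $\lp(ov^{-1})=5$. Consequently, neither constant in Theorem \ref{th:main} can be lowered.
\begin{proof}
Write the given word as $s_1\cdots s_8$, and attach to position $i$ the root $s_1\cdots s_{i-1}\alpha_{s_i}$, with reflection $t_i$. Let $L_a$ and $L_b$ be the sets of neighbours of $a$ and $b$ in $L$. The eight roots are $\alpha_a$, $\alpha_b$, $\zeta=ab\,\alpha_o$, the three roots $\beta_l=ab\,\alpha_l$ for $l\in L$, and finally
\[
\zeta-\alpha_a+\sum_{l\in L_a}\beta_l\qquad\text{and}\qquad\zeta-\alpha_b+\sum_{l\in L_b}\beta_l.
\]
They are all positive, so the word is reduced. The first six form a basis. Hence a set of positions with linearly dependent roots contains one of the following three sets:
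\begin{itemize}
\item both occurrences of $a$, together with $o$ and $L_a$;
\item both occurrences of $b$, together with $o$ and $L_b$;
\item all positions except that of $o$.
\end{itemize}

Let $u\le v$. Among the sets of positions whose deletion leaves an expression for $u$, choose $D$ of least size and, subject to that, of greatest sum. By a standard argument (compare \cite{dyer}), deleting these letters from right to left decreases the length at each step. Indeed, suppose that deleting position $i$ increases the length. Apply the strong exchange property to the resulting word and the reflection $t_i$. Since $t_1,\ldots,t_i$ are distinct, it singles out a later position, which can replace $i$ in $D$. This contradicts the choice of $D$. Thus $\al(u,v)\le\#D$.

If the roots attached to $D$ are independent, then $\lp(uv^{-1})=\#D$ by Theorem \ref{th:carter}, and so $\al(u,v)=\lp(uv^{-1})$. If $D$ contained the first set above, all remaining letters between the two occurrences of $a$ would commute with $a$. Both occurrences could then be reinstated, contrary to minimality. The second set is excluded in the same way. So the only dependent case is that $D$ equals the third set, and then $u=o$.

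The proof of Lemma \ref{le:bad} gives $\al(o,v)\ge7$. On the other hand, $ov^{-1}$ is the product of the reflections in the five independent roots $\alpha_o$, $\zeta$ and $\beta_l$, so $\lp(ov^{-1})=5$. Thus $v$ is not Hultman, although it satisfies (ii) with $4$ in place of $5$. By Lemma \ref{le:tight}(b), it also satisfies (iii) with $5$ in place of $6$.
\end{proof}
\end{proposition}

\begin{remark}
{\em Condition (v) of Theorem \ref{th:ADE} was suggested by a related observation of Woo \cite{woo} in types $A$ and $B$. He also pointed out that the formulation in terms of minimal elements of $W\setminus[e,w]$ fails in type $B$. In fact, (v) does not imply (i) in any irreducible group of rank at least $3$ which is not simply laced.

Such a group has simple reflections $a,o,b$ for which $ab$, $ob$ and $ao$ have orders $2$, $3$ and at least $4$, respectively. Let $w=ab\,o\,ab$. The first paragraph of the proof of Lemma \ref{le:bad} shows that $w$ is not Hultman. If an element generated by $a,o,b$ is not above $oao$, then its reduced expressions have no $a$ between two occurrences of $o$. It can therefore be written with at most one $o$, and so it lies in $[e,w]$. The minimal elements of $W\setminus[e,w]$ are thus $oao$ and the simple reflections other than $a,o,b$. All of them have unique reduced expressions.}
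\end{remark}

\end{document}
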